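\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\fr}{fr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\ky}{\mathfrak{y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

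\title{Recurrence and equidistribution of homogeneous random walks with finite first moment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bénard and de Saxcé proved that a semisimple random walk with finite first moment on a finite-volume space $G/\Lambda$ loses no mass at infinity, avoids the invariant homogeneous subspaces in which it does not start, and equidistributes in Cesàro averages. We give a short proof of these three theorems in full generality. It rests on a drift function defined directly on $G/\Lambda$, with no appeal to arithmeticity or reduction theory, and on a pathwise bound of this function by stationary processes. As in the original argument, the equidistribution statement uses the Eskin--Lindenstrauss classification of stationary measures.
\end{abstract}

\tableofcontents

\section{Introduction}

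Consider a second countable real Lie group $G$, a lattice $\Lambda$ in $G$, and a Borel probability measure $\mu$ on $G$. Independent elements $g_1,g_2,\dots$ of law $\mu$ move a point $x$ of $\Omega=G/\Lambda$ along the random trajectory $x_n=g_n\cdots g_1x$.

Recurrence of such walks was established by Eskin--Margulis \cite{EM} and Benoist--Quint \cite{BQrec} under an exponential moment condition. Benoist--Quint \cite{BQ3} then obtained equidistribution for compactly supported $\mu$. After Eskin--Lindenstrauss \cite{EL} had classified stationary measures under a first moment condition, Bénard and de Saxcé \cite{BS} brought recurrence and equidistribution to that same generality. Theirs is the only proof of which we are aware, and the purpose of this paper is to give a simpler one.

\subsection{Main results}

Write $\Gamma$ for the semigroup spanned by the support of $\mu$, $H\subseteq\Aut\g$ for the Zariski closure of $\Ad\Gamma$, and $H^{nc}$ for the smallest normal algebraic subgroup of $H$ with compact quotient. Our standing hypotheses are those of \cite{BS}:
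\begin{enumerate}
\item $H^{nc}$ is semisimple;
\item $\int_G\log\|\Ad g\|\,d\mu(g)<\infty$.
\end{enumerate}

\begin{definition}
Let $\cS$ be the family of closed subsets $Y\subseteq\Omega$ whose stabilizer $G_Y$ contains $\Gamma$, is transitive on $Y$, and preserves a probability measure $\nu_Y$ on $Y$ which is $\Gamma$-ergodic.
\end{definition}

We denote by $\PP_x$ the law of the walk issued from $x$. The upper frequency of its visits to a set $O$ is
\[
\fr(O)=\limsup_{n\to\infty}\tfrac1n\#\{1\le k\le n: x_k\in O\}.
\]
The next three statements are Theorems A, B and C of \cite{BS}.

\begin{thmx}[Recurrence]\label{A}
Given a compact set $K\subseteq\Omega$ and $\eps>0$, one can find a compact set $K'\subseteq\Omega$ such that, whenever $x\in K$,
\begin{enumerate}[label=(\roman*)]
\item $\PP_x(x_n\notin K')<\eps$ for all $n\ge0$;
\item $\fr(\Omega\smallsetminus K')<\eps$, $\PP_x$-almost surely.
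\end{enumerate}
\end{thmx}

\begin{thmx}[Invariant subspaces repel]\label{B}
Given $Y\in\cS$, a compact set $K$ disjoint from $Y$ and $\eps>0$, one can find a neighborhood $O$ of $Y$ such that, whenever $x\in K$,
\begin{enumerate}[label=(\roman*)]
\item $\PP_x(x_n\in O)<\eps$ for all $n\ge0$;
\item $\fr(O)<\eps$, $\PP_x$-almost surely.
\end{enumerate}
\end{thmx}

\begin{thmx}[Equidistribution]\label{C}
Assume in addition that $H=H^{nc}$, and let $x\in\Omega$. Then
\begin{enumerate}[label=(\roman*)]
\item $Y=\overline{\Gamma x}$ belongs to $\cS$;
\item $\frac1n\sum_{k<n}\mu^{*k}*\delta_x\to\nu_Y$ in the weak-$*$ topology;
\item $\frac1n\sum_{k<n}\delta_{x_k}\to\nu_Y$ in the weak-$*$ topology, $\PP_x$-almost surely.
\end{enumerate}
\end{thmx}

\subsection{Ideas of the proofs}

We keep Margulis' method of drift functions, but replace each of the four steps of \cite{BS}.

\emph{From drift to recurrence.} The idea of comparing the height of the walk with sums of independent variables is due to \cite{BS}. There it leads to a general theorem on Markov chains, through return times, a renewal estimate and a study of excursions. We bypass that theorem by making the comparison path by path, as Loynes \cite{Loy} did for queues. Conclusions (i) and (ii) then follow from a single inequality.

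\emph{Drift away from infinity.} In \cite{BQrec,BS} the drift function is built on $\mathrm{SL}_d(\R)/\mathrm{SL}_d(\Z)$ from a representation-theoretic inequality of Benoist--Quint. General quotients are reached through Margulis' arithmeticity theorem, Garland--Raghunathan reduction theory in rank one, and further arguments for products and for the radical. We keep the formula of Benoist--Quint, which descends from \cite{EMM,EM}, but apply it to the additive groups contained in $\{w\in\g:e^wx=x\}$. The Zassenhaus lemma shows that the short vectors of this set behave like those of a Euclidean lattice, so all pairs $(G,\Lambda)$ are treated at once. The Benoist--Quint inequality is replaced by a lemma on polynomials, inspired by the non-divergence argument of Margulis and Kleinbock--Margulis \cite{KM}. The Zassenhaus lemma was used earlier for non-divergence by Buenger--Zheng \cite{BZ}, for unipotent flows in rank one, and by Gelander--Levit--Margulis \cite{GLM}, for a particular walk that is bi-invariant under a maximal compact subgroup.

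\emph{Drift away from $Y$.} As in \cite{EMiMo,BS}, we combine the height with a transverse distance to $Y$. Here a truncated sum suffices, where \cite{BS} interpolates with a variable coefficient.

\emph{Equidistribution.} The scheme is that of \cite{BQ3}, but the algebraic countability theorem used in \cite{BQ3,BS} is not needed. Following an idea of Eskin--Mirzakhani--Mohammadi \cite{EMiMo} for moduli spaces, we obtain a substitute from the drift function itself.

Apart from textbook facts, Theorems \ref{A} and \ref{B} use the law of large numbers for random matrices, the Zassenhaus lemma and a theorem of Malcev on nilpotent groups. Theorem \ref{C} also uses Breiman's law of large numbers and \cite{EL}, as its original proof does. Each of these results is stated where it is applied. No result of \cite{BS} or \cite{BQrec} is used.

\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{S2} proves the recurrence criterion, and Section \ref{S3} shows how to check it using a linear representation. Sections \ref{S4}, \ref{S5} and \ref{S6} prove Theorems \ref{A}, \ref{B} and \ref{C} respectively. Section \ref{S7} records two complements.

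\section{Recurrence from negative drift}\label{S2}

This section contains the probabilistic part of the argument. Let $N:\Gamma\to[0,\infty)$ be a $\mu$-integrable function, to be specified in Section \ref{S3}, and put
\[
a=1+\int N\,d\mu,\qquad b=a+2,\qquad \alpha=\frac1{4(ab+1)}.
\]
Write $t^+=\max(t,0)$. By the law of large numbers in $L^1$, every large integer $p$ satisfies
\begin{equation}\label{eq:p}
b\,\E\big[(N(g_1)+\dots+N(g_p)-ap)^+\big]<p/2.
\end{equation}
Consider such a $p$.

\begin{definition}
A \emph{drift function} is a Borel map $f:\Omega\to[0,\infty]$ such that for every $x\in\Omega$,
\begin{itemize}
\item[(D1)] $f(gx)\le f(x)+bN(g)$ for all $g\in\Gamma$;
\item[(D2)] $f(gx)\le\max(f(x)-p,\,ap)$ with $\mu^{*p}$-probability at least $1-\alpha$.
\end{itemize}
\end{definition}

\begin{proposition}[Recurrence criterion]\label{crit}
Let $f$ be a drift function and $\eps>0$. There exists $R>0$ such that
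\begin{enumerate}[label=(\roman*)]
\item if $f(x)=0$, then $\PP_x(f(x_n)>R)<\eps$ for all $n\ge0$;
\item if $f(x)<\infty$, then $\fr(\{f>R\})<\eps$, $\PP_x$-almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $f(x)<\infty$. Let $B_k$ be the event $f(x_{kp})>\max(f(x_{(k-1)p})-p,ap)$. Its conditional probability $\alpha_k$ given the first $(k-1)p$ steps is at most $\alpha$. Enlarge $B_k$ by adding the event $\{U_k\le\frac{\alpha-\alpha_k}{1-\alpha_k}\}$, where the $U_k$ are auxiliary independent uniform variables on $[0,1]$. Now $B_k$ has conditional probability exactly $\alpha$ given the past, so the $B_k$ are independent. Set
\[
N_k=\sum_{(k-1)p<i\le kp}N(g_i),\qquad
\xi_k=(ab+1)p\,\mathbf 1_{B_k}-\frac p2,\qquad
\xi'_k=b(N_k-ap)^+-\frac p2 .
\]
We always have $\xi_k+\xi'_k\ge-p$, and on $B_k$ we have $\xi_k+\xi'_k\ge bN_k$. Using (D1) on $B_k$, we see that $F_k=(f(x_{kp})-ap)^+$ satisfies
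\begin{equation}\label{eq:queue}
F_k\le(F_{k-1}+\xi_k+\xi'_k)^+.
\end{equation}

Each of the sequences $(\xi_k)$ and $(\xi'_k)$ is i.i.d.\ with negative mean. Extend each to an i.i.d.\ sequence indexed by $\Z$, and define
\[
W_k=\sup_{j\le k}\sum_{j<i\le k}\xi_i,\qquad W'_k=\sup_{j\le k}\sum_{j<i\le k}\xi'_i .
\]
Each of $(W_k)$, $(W'_k)$ and $(N_k)$ is nonnegative, almost surely finite, stationary and ergodic, with a law that does not depend on $x$. By induction, \eqref{eq:queue} gives
\[
F_k\le\max\Big(W_k+W'_k,\ F_0+\sum_{i=1}^k(\xi_i+\xi'_i)\Big).
\]
Hence $F_k\le W_k+W'_k$ for all $k$ if $f(x)=0$, and almost surely for all large $k$ in any case. For these $k$ and for $kp\le n<(k+1)p$, condition (D1) yields
\[
f(x_n)\le ap+W_k+W'_k+bN_{k+1}.
\]
Choose $R_0$ with $\PP(W_0>R_0)+\PP(W'_0>R_0)+\PP(bN_1>R_0)<\eps$, and let $R=ap+3R_0$. Then (i) follows from stationarity, and (ii) from Birkhoff's theorem applied to each of the three sequences.
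\end{proof}

\section{Drift functions from the adjoint representation}\label{S3}

Our drift functions will measure the time the walk needs to bring certain small vectors to unit size. We define this time here.

Let $d=\dim\g$, and let $\Gamma$ act on $V=\wedge^*\g$ through $\Ad$. Fix a Euclidean norm on $\g$ and write $|\cdot|$ for the induced norm on $V$. By hypothesis, $H$ is reductive, its elements have determinant $\pm1$, and the Lie algebra $\h$ of $H^{nc}$ is semisimple without compact ideal. Let $H^+\subseteq H$ be the connected Lie subgroup with Lie algebra $\h$.

Decompose $V=\bigoplus_jV_j$ into irreducible $H$-modules, and write $v=\sum_jv_j$ accordingly. Give each $V_j$ a norm $\|\cdot\|$. If $\h$ acts trivially on $V_j$, then $H$ acts through a compact group and we choose the norm $H$-invariant. We take $\wedge^0\g=\R$, with its absolute value, as one of the summands.

For the other summands we use the law of large numbers for random matrices and Furstenberg's positivity theorem \cite[Theorems 4.28 and 10.9]{BQbook}: \emph{if $\h$ acts nontrivially on $V_j$, there is $\lambda_j>0$ such that $\frac1n\log\|g_n\cdots g_1v\|\to\lambda_j$ in probability, uniformly over unit vectors $v\in V_j$.}

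\subsection{Expansion time}

Choose a Cartan subspace of $\h$ and a Weyl chamber. Let $X$ be the element on which all simple restricted roots take a common value $\theta>0$, and let $\chi_j$ be the largest eigenvalue of $X$ on $V_j$. Since $X$ has trace zero on $V_j$ and generates $\h$ as an ideal, $\chi_j\ge0$, with equality exactly when $\h$ acts trivially. Take $\theta$ so small that $\chi_j<\min(1,\lambda_j)$ whenever $\chi_j>0$. For $v\in V$ and $t\ge0$, set
\[
\|v\|_t=\max_je^{t\chi_j}\|v_j\|,\qquad \tau(v)=\inf\{t\ge0:\|v\|_t\ge1\}\in[0,\infty].
\]
Thus $\tau(v)>t$ if and only if $\|v\|_t<1$. The function of Section \ref{S2} will be
\[
N(g)=\max_{j:\,\chi_j>0}\chi_j^{-1}\log^+\|g^{-1}|_{V_j}\|\qquad(N=0\text{ if }\h=0).
\]
It is subadditive, and it is $\mu$-integrable because $\|\Ad g^{-1}\|\le\|\Ad g\|^{d-1}$. By construction,
\begin{equation}\label{eq:lip}
\tau(gv)\le\tau(v)+N(g).
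\end{equation}

Say that $g$ \emph{expands} $v$ if $\|gv_j\|\ge e^{p\chi_j}\|v_j\|$ for all $j$. In that case $\tau(gv)\le(\tau(v)-p)^+$. Put $\beta=\alpha/(d+4)$. We now fix $p$ for the rest of the paper, so large that \eqref{eq:p} holds and
\[
\mu^{*p}\{g:N(g)>ap\}\le\beta,\qquad \sup_{v\in V}\mu^{*p}\{g:g\text{ does not expand }v\}\le\beta .
\]

\begin{lemma}\label{drift}
Let $(S_x)_{x\in\Omega}$ be subsets of $V/\{\pm1\}$ with $S_{gx}=gS_x$ for $g\in\Gamma$. Let $f(x)=\sup_{v\in S_x}\tau(v)$, where $\sup\varnothing=0$. Then $f(gx)\le f(x)+N(g)$.

Call $v\in S_x$ \emph{critical} if $\tau(v)>(f(x)-(a+1)p)^+$. If $S_x$ has at most $k$ critical vectors, then with $\mu^{*p}$-probability at least $1-(k+1)\beta$,
\[
N(g)\le ap\quad\text{and}\quad f(gx)\le\max(f(x)-p,\,ap).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:lip}. With the stated probability, $N(g)\le ap$ and $g$ expands all critical vectors. Then $\tau(gv)\le(f(x)-p)^+$ if $v$ is critical. Otherwise \eqref{eq:lip} gives $\tau(gv)\le(f(x)-(a+1)p)^++ap=\max(f(x)-p,ap)$.
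\end{proof}

\subsection{A polynomial description of the norms}

To count critical vectors, we shall express $\|\cdot\|_t$ through automorphisms of $\g$. The algebra $\h$ is spanned by nilpotent elements $X_1,\dots,X_r$. The map $u(s)=e^{s_1X_1}\cdots e^{s_rX_r}$ is polynomial, and sends the cube $I_0=[-1,1]^r$ onto a neighborhood of $1$ in $H^+$.

\begin{lemma}\label{norms}
Uniformly in $t\ge0$ and $v\in V$, we have $\|v\|_t\asymp\sup_{s\in I_0}|e^{tX}u(s)v|$.
\end{lemma}

\begin{proof}
We may assume $v\in V_j$. Let $\pi$ be the spectral projection of $X|_{V_j}$ for the eigenvalue $\chi_j$. Since $X$ is diagonalizable, $e^{t\chi_j}|\pi w|\ll|e^{tX}w|\ll e^{t\chi_j}|w|$ on $V_j$. So it suffices to show that the seminorm $v\mapsto\sup_{s\in I_0}|\pi u(s)v|$ is a norm.

By analyticity its kernel is $V'=\{v:\pi H^+v=0\}$, the largest $\h$-submodule of $V_j$ on which $\chi_j$ is not an eigenvalue of $X$. All Weyl chambers of $\h$ are conjugate under $H^+$, so every $H$-conjugate of $X$ is an $H^+$-conjugate of $X$. Therefore $V'$ is $H$-invariant. As $V'\ne V_j$, it is zero.
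\end{proof}

\section{Drift away from infinity}\label{S4}

We now prove Theorem \ref{A}. To a point $x\in\Omega$ we attach the set
\[
\Sigma_x=\{w\in\g:e^wx=x\},
\]
so that $\Sigma_{gx}=g\Sigma_x$. More generally, let $\widetilde G$ be the simply connected group with Lie algebra $\g$, and call \emph{period set} the preimage under $\exp$ of a discrete subgroup of $\widetilde G$. Each $\Sigma_x$ is a period set, $0$ is isolated in every period set, and $\Aut\g=\Aut\widetilde G$ permutes the period sets.

\subsection{Geometry of numbers for period sets}

\begin{lemma}[Short periods can be added]\label{add}
There exist $\rho>0$ and an integer $q\ge1$ with the following property. If $w_1,\dots,w_{2d}$ belong to a period set $\Sigma$ and have norm less than $\rho$, then $q(\Z w_1+\dots+\Z w_{2d})\subseteq\Sigma$.
\end{lemma}

\begin{proof}
The Zassenhaus lemma, in the form due to Kazhdan--Margulis \cite[Theorem 8.16]{Rag}, provides \emph{a neighborhood of $1$ in $\widetilde G$ whose intersection with any discrete subgroup lies in a connected nilpotent Lie subgroup.} So, for small $\rho$, all the $e^{w_i}$ lie in one such subgroup. By its weight decomposition on $\g_{\mathbb C}$, the $\Ad e^{w_i}$ belong in some basis to an algebra $\mathcal B$ of block-diagonal matrices whose blocks are upper triangular with constant diagonal. For small $\rho$, the power series of the logarithm gives $\ad w_i\in\mathcal B$. Since $\mathcal B$ is nilpotent as a Lie algebra and $\ker\ad$ is central, the $w_i$ generate a nilpotent subalgebra of $\g$. Its class is at most $d$.

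Consider the free nilpotent Lie algebra of class $d$ on generators $\omega_1,\dots,\omega_{2d}$, and the corresponding simply connected group. By Malcev's theory \cite[Chapter 6]{Seg}, \emph{the exponential of any rational element of this algebra has a positive power in the subgroup generated by the $e^{\omega_i}$.} Thus $e^{q(\omega_1+\dots+\omega_{2d})}$ is a word in the $e^{\omega_i}$ for some $q=q(d)$. Given integers $n_i$, the morphism $\omega_i\mapsto n_iw_i$ shows that $e^{q\sum n_iw_i}$ is a word in the $e^{w_i}$.
\end{proof}

Let $A\ge1$ be a parameter and $\Sigma$ a period set. Say that a subspace $E\subseteq\g$ is \emph{rational} if some lattice of $E$ is contained in $\Sigma$. If $E$ is rational of dimension $i$, define $v_E\in\wedge^iE$, up to sign, by
\[
|v_E|=A^{i(2d-i)}\inf\{\covol\Delta:\ \Delta\subseteq\Sigma\text{ a lattice of }E\},
\]
with $v_{\{0\}}=1$. Let $S(\Sigma)$ be the set of these vectors. Then $S(h\Sigma)=hS(\Sigma)$ for $h\in\Aut\g$. If the nonzero elements of $\Sigma$ have norm at least $\delta$, Minkowski's first theorem gives
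\begin{equation}\label{eq:mink}
|v_E|\gg(A\delta)^{\dim E}.
\end{equation}
In particular $m(\Sigma)=\inf_{v\in S(\Sigma)}|v|$ is positive. Here and below, implied constants do not depend on $A$ or $\Sigma$.

\begin{lemma}[Few vectors are almost shortest]\label{few}
Let $T\ge1$. If $A$ is large enough, then for every period set $\Sigma$, at most $d+1$ vectors $v\in S(\Sigma)$ satisfy $|v|\le T\,m(\Sigma)$.
\end{lemma}

\begin{proof}
Write $m=m(\Sigma)$. Suppose that two distinct rational subspaces $E,E'$ of the same dimension $i$ satisfy the inequality. Choose lattices $\Delta,\Delta'\subseteq\Sigma$ of $E,E'$ with covolume at most $2TmA^{-i(2d-i)}$.

Take a reduced basis $w_1,\dots,w_i$ of $\Delta$, so that $\prod_l|w_l|\ll\covol\Delta$. Omitting $w_l$ leaves a subgroup of rank $i-1$ and covolume $\ll\covol\Delta/|w_l|$. The exponent $i(2d-i)$ drops by at least $1$ when $i$ becomes $i-1$. Hence $m\ll Tm/(A|w_l|)$, that is, $|w_l|\ll T/A$. The same holds for $\Delta'$.

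For large $A$, Lemma \ref{add} therefore gives $q(\Delta+\Delta')\subseteq\Sigma$. So $\Delta+\Delta'$ is discrete. It is a lattice of $E+E'$, of rank $i+k$ with $k\ge1$, and $\Delta\cap\Delta'$ is a lattice of $E\cap E'$, of rank $i-k$. The classical inequality $\covol(\Delta\cap\Delta')\covol(\Delta+\Delta')\le\covol\Delta\,\covol\Delta'$ yields
\[
m^2\le|v_{E\cap E'}|\,|v_{E+E'}|\le q^dA^{-2k^2}(2Tm)^2,
\]
which is false for large $A$. So each dimension $0,\dots,d$ contributes at most one vector.
\end{proof}

\subsection{A minimax lemma for polynomials}

The next lemma will transfer this count from $|\cdot|$ to the norms $\|\cdot\|_t$. Cubes are closed and parallel to the axes.

\begin{lemma}\label{minimax}
Given integers $D,k\ge1$, there exists $c\in(0,\frac14]$ with the following property. Let $(P_v)$ be a nonempty family of polynomials of degree at most $D$, such that $m=\inf_vP_v$ is positive on $I_0$ and the functions $\log P_v$ are equicontinuous on $I_0$. Suppose that at each $s\in I_0$, at most $k$ indices $v$ satisfy $P_v(s)\le c^{-2k-1}m(s)$. Then for every cube $I\subseteq I_0$,
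\[
\sup_Im\ \ge\ c^k\ell(I),\qquad\text{where }\ \ell(I)=\inf_v\sup_IP_v .
\]
\end{lemma}

\begin{proof}
Given a cube $J$ and a member $P$ of the family, let $J'\subseteq J$ be a cube of small fixed relative size, at most $\frac12$, containing a point where $P|_J$ is maximal. By rescaling and equivalence of norms on polynomials of degree at most $D$, we can choose this size and $c$, in terms of $r$ and $D$ only, so that
\begin{equation}\label{eq:sub}
\inf_{J'}P\ge\tfrac12\sup_JP\qquad\text{and}\qquad\ell(J')\ge2c\,\ell(J).
\end{equation}

By equicontinuity, $\ell(J)$ varies continuously with $J$, it tends to $m(s)$ when $J$ shrinks to a point $s$, and the lemma holds for all small enough cubes. By induction on the size, we may thus assume the lemma for cubes at most half as large as $I$. Normalize so that $\ell(I)=1$, and suppose that $m<c^k$ on $I$.

We construct cubes $I=J_0\supseteq J_1\supseteq\dots\supseteq J_{k+1}$ and members $P_1,\dots,P_{k+1}$ of the family with
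\[
\ell(J_i)\ge c^i\qquad\text{and}\qquad c^i\le P_i<c^{i-1}\ \text{ on }J_i .
\]
Suppose $J_i$ is given, with $i\le k$. Since $m<c^i\le\ell(J_i)$, shrinking $J_i$ toward a point produces a cube $J$ with $c^i/2\le\ell(J)<c^i$. Choose $P_{i+1}$ with $\sup_JP_{i+1}<c^i$. By \eqref{eq:sub}, the associated cube $J_{i+1}=J'$ is suitable.

On $J_{k+1}$, the polynomials $P_1,\dots,P_{k+1}$ are distinct and less than $1$. By the induction hypothesis, $m(s)\ge c^k\ell(J_{k+1})\ge c^{2k+1}$ at some $s\in J_{k+1}$. This contradicts the assumption at $s$.
\end{proof}

\subsection{The height function}

Apply the construction of Lemma \ref{drift} to the sets $S_x=S(\Sigma_x)$, and call the resulting function $f_\infty$.

\begin{proposition}\label{height}
Let $K\subseteq\Omega$ be compact. If $A$ is large enough, then $f_\infty$ is a Borel function that vanishes on $K$ and has relatively compact sublevel sets, and each $S_x$ has at most $d+1$ critical vectors.
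\end{proposition}

\begin{proof}
We have $f_\infty(x)>t$ if and only if, for some $i$, there are linearly independent $w_1,\dots,w_i$ with $\sum\Z w_l\subseteq\Sigma_x$ and $A^{i(2d-i)}\|w_1\wedge\dots\wedge w_i\|_t<1$. These conditions define a locally closed subset of $\Omega\times\g^i$, so $\{f_\infty>t\}$ is $\sigma$-compact. For $x\in K$, the nonzero elements of $\Sigma_x$ are uniformly bounded away from $0$, so \eqref{eq:mink} gives $f_\infty=0$ on $K$ for large $A$.

If $f_\infty(x)\le t$ and $0\ne w\in\Sigma_x$, then $1\le\|v_{\R w}\|_t\ll e^tA^{2d-1}|w|$. Hence there is a compact neighborhood $C$ of $1$ in $G$ such that $g\mapsto gx$ is injective on $C$ for all $x\in\{f_\infty\le t\}$. As $\Omega$ has finite volume, a maximal disjoint family of such sets $Cx$ is finite. The corresponding compact sets $C^{-1}Cx$ cover $\{f_\infty\le t\}$.

It remains to count critical vectors. There are none if $f_\infty(x)=\infty$, so let $t=f_\infty(x)<\infty$. Every $v\in S_x$ satisfies $\|v\|_t\ge1$. Since $\chi_j\le1$, the critical ones satisfy $\|v\|_t\le e^{(a+1)p}$. Consider the polynomials
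\[
P_v(s)=|e^{tX}u(s)v|^2\qquad(v\in S_x)
\]
and their infimum $m$. Their degree is bounded independently of $x$ and $A$, and their logarithms are equicontinuous on $I_0$. Let $T$ be a large constant. For large $A$, Lemma \ref{few} applied to the period set $e^{tX}u(s)\Sigma_x$ shows that
\begin{equation}\label{eq:count}
\#\{v\in S_x:P_v(s)\le T^2m(s)\}\le d+1\qquad\text{for all }s\in I_0 .
\end{equation}
If $T^2\ge c^{-2d-3}$, Lemma \ref{minimax} applies with $k=d+1$. Together with Lemma \ref{norms}, it gives a point $s$ with $m(s)\gg1$. At that point, Lemma \ref{norms} shows that every critical $v$ satisfies
\[
P_v(s)\ll e^{2(a+1)p}\ll e^{2(a+1)p}\,m(s).
\]
The implied constants are independent of $x$, $A$ and $T$. If $T$ was chosen large enough, all critical vectors are therefore counted in \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{height} and Lemma \ref{drift}, $f_\infty$ is a drift function vanishing on $K$. Take for $K'$ the closure of $\{f_\infty\le R\}$, with $R$ given by Proposition \ref{crit}.
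\end{proof}

\section{Drift away from invariant subspaces}\label{S5}

We turn to Theorem \ref{B}. Let $\kl\subseteq\g$ be the subalgebra of vectors annihilated by $\h$, and $L\subseteq G$ the corresponding connected Lie subgroup. The walk does not expand these directions, so we construct a function that repels it from a small $L$-thickening of $Y$.

\begin{proposition}\label{repel}
Let $Y\in\cS$, and let $K,K_1\subseteq\Omega$ be compact sets with $K\cap Y=\varnothing$. There exist a drift function $f$ and a neighborhood $U$ of $1$ in $L$ such that
\begin{enumerate}[label=(\alph*)]
\item $f=0$ on $K$, and $f<\infty$ on $K_1\smallsetminus LY$;
\item for every $R>0$, the set $\{f>R\}$ is a neighborhood of $UY$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{crit} to this function $f$, and take $O=\{f>R\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{repel}]
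Let $f_\infty$ be given by Proposition \ref{height} for $K\cup K_1$. The set $Q=\{f_\infty\le(a+1)p\}$ is relatively compact.

\smallskip
\noindent\textbf{A transverse function.}
The Lie algebra $\ky$ of $G_Y$ is $H$-invariant, so it has an $H$-invariant complement $\kt$ in $\g$. For a parameter $A'\ge1$, apply the construction of Lemma \ref{drift} to the sets
\[
S'_x=\{A'w:\ w\in\kt,\ x\in e^wY\},
\]
and call the resulting function $f_Y$. Only the vectors $w$ in the ball $\mathcal O=\{w\in\kt:\|A'w\|_0<1\}$ contribute to it.

The map $(w,z)\mapsto e^we^z$ from $\kt\times\ky$ to $G$ is a diffeomorphism near the origin, and $Y$ is a closed submanifold. So for large $A'$, the map $(w,y)\mapsto e^wy$ from $\mathcal O\times Y$ to $\Omega$ is open, misses $K$, and takes each value in $Q$ at most once. The last two properties follow from compactness of $K$ and $\overline Q$. Consequently the sets $\{f_Y>R\}$ are open, $f_Y=0$ on $K$, and $S'_x$ has at most one critical vector when $x\in Q$.

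Since $\kl=(\kl\cap\kt)\oplus(\kl\cap\ky)$, the set $U=\exp(\kl\cap\mathcal O)\exp(\kl\cap\ky)$ is a neighborhood of $1$ in $L$. We have $f_Y=\infty$ on $UY$, because $\tau(A'w)=\infty$ for $w\in\kl\cap\mathcal O$. Conversely, if $f_Y(x)=\infty$, there are $w_n\in\kt$ with $x\in e^{w_n}Y$ and $\|A'w_n\|_n<1$. A limit point of $(w_n)$ lies in $\kl$, so $x\in LY$.

\smallskip
\noindent\textbf{Adding the height.}
Set
\[
f=f_Y+(a+1)(f_\infty-ap)^+.
\]
Properties (a) and (b) follow from the above, and (D1) holds because $b=a+2$. To check (D2), we may assume $f(x)<\infty$. By Lemma \ref{drift}, with $\mu^{*p}$-probability at least $1-(d+4)\beta=1-\alpha$ we have
\[
N(g)\le ap,\qquad f_\infty(gx)\le\max(f_\infty(x)-p,\,ap),
\]
and also $f_Y(gx)\le\max(f_Y(x)-p,ap)$ if $x\in Q$. Consider such a $g$.

If $x\in Q$, then $f_\infty(gx)\le ap$, so $f(gx)=f_Y(gx)\le\max(f(x)-p,ap)$. If $x\notin Q$, the second term of $f$ decreases by at least $(a+1)p$ while the first increases by at most $ap$, so $f(gx)\le f(x)-p$.
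\end{proof}

\section{Equidistribution of trajectories}\label{S6}

We finally prove Theorem \ref{C}, so we assume $H=H^{nc}$. The group $H$ acts on $\kl$ through a compact quotient, hence trivially. Thus $L$ commutes with $\Gamma$, and $lY\in\cS$ for all $l\in L$ and $Y\in\cS$. We use the following classification, due to Benoist--Quint for compactly supported $\mu$.

\begin{theorem}[Eskin--Lindenstrauss {\cite[Theorem 1.3]{EL}}]\label{EL}
Under the hypotheses of Theorem \ref{C}, every ergodic $\mu$-stationary probability measure on $\Omega$ equals $\nu_Z$ for some $Z\in\cS$.
\end{theorem}

The drift functions reduce these measures to countably many families.

\begin{lemma}\label{countable}
There is a countable set $\cS_0\subseteq\cS$ such that every ergodic stationary measure $\nu_Z$ satisfies $\nu_Z(LY)>0$ for some $Y\in\cS_0$ with $\dim Y=\dim Z$.
\end{lemma}

\begin{proof}
Let $Y\in\cS$. Choose a compact set $K_1$ whose interior has $\nu_Y$-measure greater than $\frac12$. Take $f$ from Proposition \ref{repel} with $K=\varnothing$, and $R$ from Proposition \ref{crit} with $\eps=\frac12$. Let $O$ be the interior of $K_1\cap\{f>R\}$. The probability measures $\nu$ with $\nu(O)>\frac12$ form a weak-$*$ open neighborhood $\mathcal V_Y$ of $\nu_Y$.

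Every ergodic stationary $\nu\in\mathcal V_Y$ satisfies $\nu(LY)>0$. Otherwise, Birkhoff's theorem would give a point $x\in O\smallsetminus LY$ such that $\fr(O)>\frac12$, $\PP_x$-almost surely. As $f(x)<\infty$, this contradicts the choice of $R$.

The space of probability measures on $\Omega$ is second countable. So for each $i\le d$, the set $\{\nu_Z:Z\in\cS,\ \dim Z=i\}$ is covered by countably many $\mathcal V_Y$ with $\dim Y=i$. These $Y$ form $\cS_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix $x\in\Omega$. We claim that $\PP_x$-almost surely, every weak-$*$ limit point $\nu$ of $\frac1n\sum_{k<n}\delta_{x_k}$ has the following properties:
\begin{enumerate}
\item $\nu$ is a stationary probability measure carried by $\overline{\Gamma x}$;
\item $\nu(LY)=0$ for every $Y\in\cS_0$ such that $x\notin LY$.
\end{enumerate}
The mass of $\nu$ is $1$ by Theorem \ref{A}(ii). Stationarity follows from Breiman's law of large numbers \cite{Bre}: \emph{for $\varphi\in C_c(\Omega)$, the averages of the bounded martingale differences $\varphi(x_{k+1})-\int\varphi(gx_k)\,d\mu(g)$ tend to $0$ almost surely.} For the second property, let $l\in L$ and apply Propositions \ref{repel} and \ref{crit}(ii) to $lY$ and $K=\{x\}$. We obtain a neighborhood $U_l$ of $1$ in $L$ such that almost surely $\nu(U_llY)=0$ for all limit points $\nu$. Countably many sets $U_ll$ cover $L$, and $\cS_0$ is countable, whence the claim.

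Decompose such a measure $\nu$ into ergodic components. By Theorem \ref{EL}, almost every component is of the form $\nu_Z$ with $Z\subseteq\overline{\Gamma x}$, and inherits the second property. By Lemma \ref{countable}, there are then $Y\in\cS_0$ and $l\in L$ with $\dim Y=\dim Z$ and $x\in lY$. Thus
\[
Z\subseteq\overline{\Gamma x}\subseteq lY .
\]
Having the same dimension as $lY$, the closed invariant submanifold $Z$ is open in $lY$. Since $\nu_{lY}$ is $\Gamma$-ergodic and has full support in $lY$, we get $Z=lY$, and so $Z=\overline{\Gamma x}$.

Hence $\overline{\Gamma x}\in\cS$ and $\nu=\nu_{\overline{\Gamma x}}$. This proves (i) and (iii). Assertion (ii) follows from (iii) by dominated convergence.
\end{proof}

\section{Concluding remarks}\label{S7}

\begin{description}
\item[An intrinsic height.] The last section of \cite{BS} asks for a drift function on $G/\Lambda$ that does not come from an embedding into a space of Euclidean lattices. The function $f_\infty$ is one: it depends on $x$ only through the stabilizer of $x$ in $G$. We have not tried to derive optimal return times from it.

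\item[Infinite covolume.] In Section \ref{S4}, finiteness of the volume serves only to turn a lower bound on the injectivity radius into relative compactness. For an arbitrary discrete subgroup $\Lambda$, the same proof gives Theorem \ref{A} with $K'$ replaced by the set of points of injectivity radius at least $\delta$, for some $\delta=\delta(K,\eps)>0$. This is a qualitative counterpart of the estimate of \cite{GLM}, valid for all the walks considered here.
\end{description}

\end{document}
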